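\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\VG}{(\mathrm{VG})}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Cbs}{C_{\mathrm{bs}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lip}{lip}

\title[Mosco convergence for all exponents]{Mosco convergence of Cheeger energy functionals of all exponents under the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 46E36, 49J45}
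\keywords{curvature-dimension condition, Cheeger energy functional, Mosco convergence, metric measure foliation, concentration}

\begin{document}

\begin{abstract}
Kazukawa proved that the $q$-Cheeger energy functionals, $1<q<\infty$, of $\RCD(K,\infty)$ spaces with metric measure foliations $\Gamma$-converge if the quotient spaces pmG-converge and satisfy a volume growth condition. We prove Mosco convergence for every $q\in[1,\infty)$, assuming only $\CD(K,\infty)$ and no volume growth condition. The spaces may be branching, non-Riemannian and infinite-dimensional, the exponents may vary, and the quotient spaces may converge in concentration instead. We also show that the minimal weak upper gradient on a $\CD(K,\infty)$ space does not depend on the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Lott-Villani \cite{LV} and Sturm \cite{St} expresses a lower Ricci curvature bound on a metric measure space through optimal transport with quadratic cost. It admits Finsler spaces, and even spaces with many branching geodesics such as $(\R^k,\|\cdot\|_\infty)$. These are excluded by the stronger condition $\RCD(K,\infty)$ of Ambrosio-Gigli-Savar\'e \cite{AGS2}. Gigli-Mondino-Savar\'e \cite{GMS} proved that the $2$-Cheeger energy functionals $\Ch_2$ Mosco converge along a pmG-convergent sequence of $\CD(K,\infty)$ spaces. For $q\ne2$, Ambrosio-Honda \cite{AH} proved the $\Gamma$-convergence of $\Ch_q$, including the total variation $\Ch_1$. Their argument uses gradient estimates for the linear heat flow and needs $\RCD(K,\infty)$.

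A sequence of unbounded dimension often has no pmG-limit, and two substitutes have been studied. One is Gromov's concentration, for which the $\Gamma$-convergence and the Mosco convergence of $\Ch_2$ are due to Ozawa-Yokota \cite{OY} and Gigli-Vincini \cite{GV}, respectively. The other is to pass to the quotient by a metric measure foliation in the sense of Galaz-Garc\'ia, Kell, Mondino, and Sosa \cite{GKMS}. Kazukawa \cite[Theorem 1.1]{K} considered foliated spaces $X_n$ whose quotients $X_n^*$ satisfy a volume growth condition $\VG$ and pmG-converge to $Y$. He showed that $\CD(K,\infty)$ and $\RCD(K,\infty)$ pass from $X_n$ to $Y$, that $\Ch_2^{X_n}$ Mosco converges under $\CD(K,\infty)$, and that $\Ch_{q_n}^{X_n}$ $\Gamma$-converges under $\RCD(K,\infty)$ when $q_n\to q\in(1,\infty)$.

This leaves the question whether $\CD(K,\infty)$ alone controls the energies with $q\neq2$. The closest result is that of Nobili-Renzi-Vitillaro \cite[Theorem 1.1]{NRV}. They obtain Mosco convergence for each fixed $q\in[1,\infty)$ along pmG-convergent $\CD(K,N)$ spaces with $N<\infty$ which have finite measure and are essentially non-branching for every transport exponent. These assumptions allow them to change the transport exponent in the curvature-dimension condition by \cite{ACCMS}. Their infinite-dimensional version also has additional hypotheses.

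Our main theorem answers the question affirmatively. The notions of convergence in it are defined in Subsection \ref{ss:setting}.

\begin{thm}\label{main}
Let $K\in\R$, let $(X_n,d_n,m_n)$, $n\in\mathbb N$, be $\CD(K,\infty)$ spaces with metric measure foliations, and let $(Y,d,m)$ be a metric measure space. Assume one of the following.
\begin{itemize}
\item[(a)] The quotient spaces $X_n^*$ pmG-converge to $Y$ for some base points.
\item[(b)] All $m_n$ and $m$ are probability measures, and $X_n^*$ concentrates to $Y$.
\end{itemize}
If $\{q_n\}\subset[1,\infty)$ converges to $q\in[1,\infty)$, then (1) -- (3) hold.
\begin{enumerate}
\item $\Ch_{q_n}^{X_n}$ Mosco converges to $\Ch_q^Y$.
\item Let $q_n,q>1$ and $f_n\in W^{1,q_n}(X_n)$. If $f_n$ and $|Df_n|_{q_n}$ converge $L^{q_n}$-weakly to $f$ and $G$, respectively, then $f\in W^{1,q}(Y)$ and $|Df|_q\le G$ $m$-a.e.
\item Every $X_n^*$ satisfies $\VG$. The space $Y$ satisfies $\CD(K,\infty)$, and it satisfies $\RCD(K,\infty)$ if every $X_n$ does.
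\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Compared with \cite[Theorem 1.1 (4)]{K}, the condition $\RCD$ is weakened to $\CD$, $\Gamma$-convergence is strengthened to Mosco convergence, $\VG$ is no longer assumed, and both $q=1$ and case (b) are added.
\item The foliation by points is allowed. In this case (a) removes the assumptions on dimension, branching and total mass from \cite[Theorem 1.1]{NRV}, and (b) extends the Mosco convergence of \cite{GV} to all exponents. We do not treat the measure contraction property or local curvature bounds, for which see \cite{NRV,ANRV}.
\end{enumerate}
\end{rem}

The proof also gives a result on a single space.

\begin{cor}\label{indep}
Let $(X,d,m)$ satisfy $\CD(K,\infty)$ and let $q,\tilde q\in(1,\infty)$. If $f\in W^{1,q}(X)$ and $f,|Df|_q\in L^{\tilde q}(m)$, then $f\in W^{1,\tilde q}(X)$ and $|Df|_{\tilde q}=|Df|_q$ $m$-a.e.
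\end{cor}

This independence was proved for $\RCD(K,\infty)$ spaces by Gigli-Han \cite{GH}, and by Gigli-Nobili \cite{GN} under a bounded interpolation property for all transport exponents.

As in \cite{NRV}, we carry pairs of measures from $Y$ to $X_n$ and join them by geodesics of bounded density, which go back to Rajala \cite{R}. The difficulty is that $\CD(K,\infty)$ supplies only $W_2$-geodesics. Such a geodesic chooses its own coupling and controls the displacement only in $L^2$. Our new step is to cut the given coupling by the levels of the function \emph{before} interpolating. If one marginal lies in $\{f\le t\}$ and the other in $\{f\ge t+\eta\}$, then every curve crosses the layer $\{t<f<t+\eta\}$, whichever coupling is chosen. Integrating in $t$ gives an inequality that contains no exponent (Theorem \ref{key}). Its consequences are linear in $f$, so they pass to weak limits, and they determine the weak upper gradients of the limit (Proposition \ref{criterion}).

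\section{Preliminaries}

This section fixes the notation and states the known results that we use.

\subsection{Optimal transport and curvature-dimension conditions}

An \emph{m.m.~space} $(X,d,m)$ is a complete separable metric space with a Borel measure of full support that is finite on bounded sets. We write $\Cbs(X)$ for the bounded continuous functions with bounded support, and put
\[
N_r(A):=\{x \mid d(x,A)\le r\},\qquad t_+:=\max\{t,0\},\qquad K_-:=(-K)_+ .
\]
The $L^q$-Wasserstein distance is denoted by $W_q$, and an \emph{optimal plan} means a $W_2$-optimal one. Let $e_t(\gamma):=\gamma_t$ for $\gamma\in C([0,1];X)$. By \cite{L}, every $W_2$-geodesic has the form $t\mapsto {e_t}_*\sigma$, where $\sigma$ is concentrated on constant speed geodesics and $(e_0,e_1)_*\sigma$ is optimal. We call $\sigma$ a \emph{geodesic plan}.

We put $\Ent_m(\rho m):=\int\rho\log\rho\,dm$, and $\Ent_m:=+\infty$ on measures that are not absolutely continuous. The space $X$ satisfies $\CD(K,\infty)$ if any probability measures $\nu_0,\nu_1$ with finite second moments and $\Ent_m(\nu_i)<+\infty$ are joined by a $W_2$-geodesic with
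\begin{equation}\label{CD}
\Ent_m(\nu_t)\le(1-t)\Ent_m(\nu_0)+t\,\Ent_m(\nu_1)-\frac K2t(1-t)W_2(\nu_0,\nu_1)^2 .
\end{equation}
It satisfies $\RCD(K,\infty)$ if in addition $\Ch_2$ is quadratic. The condition $\VG$ means that $\int e^{-cd(x,\bar x)^2}dm(x)<\infty$ for some $c>0$ and $\bar x\in X$.

\begin{dfn}
A pair $(\nu_0,\nu_1)$ of probability measures with bounded supports is \emph{$R$-short} if every optimal plan between them is concentrated on $\{d\le R\}$.
\end{dfn}

\begin{lem}\label{rajala}
Let $X$ satisfy $\CD(K,\infty)$ and let $(\nu_0,\nu_1)$ be an $R$-short pair with $\nu_0,\nu_1\le cm$. Then some geodesic plan $\sigma$ from $\nu_0$ to $\nu_1$ satisfies ${e_t}_*\sigma\le ce^{K_-R^2/6}m$ for all $t\in[0,1]$.
\end{lem}

This is a variant of Rajala's theorem \cite{R}, which is stated in terms of the diameter of the union of the supports. We have no control of that diameter, so we give a proof in the appendix.

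\subsection{Sobolev spaces and total variation}

Let $q\in(1,\infty)$ and let $q^*$ be its conjugate exponent. Consider a probability measure $\sigma$ on $C([0,1];X)$ such that ${e_t}_*\sigma\le\kappa m$ for some $\kappa$ and all $t$. It is a \emph{$q^*$-test plan} if it is concentrated on absolutely continuous curves and $\iint_0^1|\dot\gamma_t|^{q^*}dt\,d\sigma<\infty$. It is an \emph{$\infty$-test plan with constants $(\kappa,L)$} if it is concentrated on $L$-Lipschitz curves. A Borel function $g\ge0$ is a \emph{$q$-weak upper gradient} of $f$ if
\[
\int|f(\gamma_1)-f(\gamma_0)|\,d\sigma\le\iint_0^1g(\gamma_t)|\dot\gamma_t|\,dt\,d\sigma
\]
for all $q^*$-test plans $\sigma$. The space $W^{1,q}(X)$ consists of those $f\in L^q(m)$ that have such a $g$ in $L^q(m)$, and $|Df|_q$ is the $m$-a.e.\ smallest one. We put $\Ch_q(f):=\frac1q\int|Df|_q^q\,dm$ on $W^{1,q}(X)$ and $\Ch_q:=+\infty$ elsewhere in $L^q(m)$.

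Let $\lip f$ be the local Lipschitz constant of $f$. The asymptotic Lipschitz constant $\lip_af(x):=\inf_{r>0}\mathrm{Lip}(f|_{B_r(x)})$ is upper semicontinuous and dominates $\lip f$. The \emph{total variation} $\Ch_1(f)$ of $f\in L^1(m)$ is the infimum of $\liminf_k\int\lip f_k\,dm$ over locally Lipschitz $f_k$ converging to $f$ in $L^1(m)$.

\begin{dfn}
Borel functions $f:X\to\R$ and $g:X\to[0,\infty]$ form a \emph{gradient pair} if the following holds for every $\infty$-test plan $\sigma$ and $\sigma$-a.e.\ $\gamma$. There is an absolutely continuous $u:[0,1]\to\R$ which agrees with $f\circ\gamma$ at $0$, at $1$ and almost everywhere, and which satisfies $|u'(t)|\le g(\gamma_t)|\dot\gamma_t|$ for a.e.\ $t$.
\end{dfn}

For example, $(f,\lip f)$ is a gradient pair if $f$ is locally Lipschitz.

\begin{thm}\label{known}
Let $X$ be an m.m.~space.
\begin{enumerate}
\item (\cite{AGS1}, \cite[Appendix B]{G1}) If $q\in(1,\infty)$ and $f\in W^{1,q}(X)$, then $(f,|Df|_q)$ is a gradient pair.
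\item (\cite{AD}, \cite[Theorem 4.5.3]{DM}; see also \cite{NPS}) Let $f\in L^1(m)$ and $M\geq 0$. If $\int(f(\gamma_1)-f(\gamma_0))\,d\sigma\le\kappa LM$ for every $\infty$-test plan $\sigma$ with constants $(\kappa,L)$, then $\Ch_1(f)\le M$.
\item Let $X$ be a subspace of a metric space $Z$, let $q\in[1,\infty)$ and $f\in L^q(m)$. There are Lipschitz functions $\varphi_k\in\Cbs(Z)$ such that $\varphi_k\to f$ in $L^q(m)$ and $\frac1q\int(\lip_a\varphi_k)^q\,dm\to\Ch_q(f)$, where $\lip_a$ is taken in $Z$.
\end{enumerate}
\end{thm}

For $Z=X$, statement (3) is in \cite{AGS1,ACD} when $q>1$ and in \cite{DM} when $q=1$. The general case follows from \cite[Theorem 1.1]{DGP}, which extends boundedly supported Lipschitz functions to $Z$ without changing $\lip_a$ on $X$.

\subsection{Metric measure foliation and concentration}

Suppose that $X$ is partitioned into closed leaves such that $d(x,F')=d(F,F')$ for all leaves $F,F'$ and all $x\in F$. The set of leaves is then a metric space $(X^*,d^*)$, and the quotient map $p$ is $1$-Lipschitz. The partition is a \emph{metric measure foliation} if $m^*:=p_*m$ is finite on bounded sets and the disintegration $\{\mu_y\}$ of $m$ satisfies $W_2(\mu_y,\mu_{y'})=d^*(y,y')$ for all $y,y'$ in a set of full $m^*$-measure.

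\begin{thm}[{\cite[Subsection 3.2]{K}}]\label{fol}
Let $X$ have a metric measure foliation.
\begin{enumerate}
\item For probability measures $\rho_0m^*,\rho_1m^*$ and any $q\in[1,\infty)$,
\[
W_q((\rho_0\circ p)m,(\rho_1\circ p)m)=W_q(\rho_0m^*,\rho_1m^*).
\]
\item If $X$ satisfies $\CD(K,\infty)$ (resp.\ $\RCD(K,\infty)$) and $X^*$ satisfies $\VG$, then $X^*$ satisfies $\CD(K,\infty)$ (resp.\ $\RCD(K,\infty)$).
\end{enumerate}
\end{thm}

\begin{cor}\label{Winfty}
If a finite measure on $\{d^*\le r\}$ has marginals $\rho_0m^*,\rho_1m^*$, then some measure on $\{d\le r\}$ has marginals $(\rho_0\circ p)m,(\rho_1\circ p)m$.
\end{cor}

\begin{proof}
Normalize the mass to $1$. By Theorem \ref{fol} (1), a $W_q$-optimal plan between the pullbacks gives mass at most $(r/r')^q$ to the open set $\{d>r'\}$ for any $r'>r$. These plans are tight, and any weak limit as $q\to\infty$ is as required.
\end{proof}

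Pointed m.m.~spaces $X_n$ \emph{pmG-converge} to $Y$ if they and $Y$ embed isometrically into a complete separable space $Z$ so that the base points converge and the measures converge in duality with $\Cbs(Z)$. Probability m.m.~spaces $X_n$ \emph{concentrate} to $Y$ if they converge in Gromov's observable distance \cite{S}. We use concentration through the next result.

\begin{thm}[\cite{FS,OY}; see {\cite[Subsection 2.2]{GV}}]\label{conc}
If $X_n$ concentrates to $Y$, then there are Borel maps $\psi_n:X_n\to Y$, Borel sets $D_n\subset X_n$ and positive numbers $\eps_n\to0$ such that
\begin{enumerate}
\item ${\psi_n}_*m_n\to m$ weakly and $m_n(D_n)\ge1-\eps_n$,
\item $d(\psi_n(x),\psi_n(x'))\le d_n(x,x')+\eps_n$ for $x,x'\in D_n$,
\item for every $1$-Lipschitz $u:X_n\to\R$ there is a $1$-Lipschitz $v:Y\to\R$ with $m_n(\{|u-v\circ\psi_n|>\eps_n\})\le\eps_n$.
\end{enumerate}
\end{thm}

\section{Two-point inequalities}

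A \emph{subplan} on $X$ is a finite Borel measure on $X\times X$ both of whose marginals are at most $m$. For a function $f$ on $X$, we put
\[
\partial f(x,x'):=f(x')-f(x).
\]

\subsection{Short transport and volume growth}

Two measures with a coupling on $\{d\le r\}$ may have optimal plans that move some mass very far. We avoid this by discarding a little mass, using a partial transport problem as in Caffarelli-McCann \cite{CM}.

\begin{lem}\label{partial}
Let $0<r<R$. Let $\pi$ be a compactly supported measure on $\{d\le r\}$ with mass $a\in(0,\infty)$ and marginals $\mu_0,\mu_1$. Then there are $a'\ge(1-r^2/R^2)a$ and an $R$-short pair $(\nu_0,\nu_1)$ such that $a'\nu_i\le\mu_i$ for $i=0,1$ and $W_2(\nu_0,\nu_1)\le r$.
\end{lem}

\begin{proof}
The measures on $X\times X$ whose marginals are at most $\mu_0$ and $\mu_1$ form a weakly compact set. Let $\alpha$ maximize $J(\alpha):=\int(R^2-d^2)\,d\alpha$ on this set, and let $a'\le a$ be its mass. Comparison with $\pi$ gives
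\[
a'R^2-\int d^2\,d\alpha\ge a(R^2-r^2)\ge a'(R^2-r^2).
\]
Hence $a'\ge(1-r^2/R^2)a$ and $\int d^2\,d\alpha\le a'r^2$. Let $\nu_0,\nu_1$ be the marginals of $\alpha/a'$. If $\beta$ is any optimal plan between them, then $a'\beta$ also maximizes $J$. It gives no mass to $\{d>R\}$, since otherwise deleting this set would increase $J$.
\end{proof}

The lemma lets us apply Sturm's volume estimate \cite[Theorem 4.24]{St} to a quotient space, even when the leaves are unbounded.

\begin{prop}\label{growth}
If $X$ satisfies $\CD(K,\infty)$ and has a metric measure foliation, then $X^*$ satisfies $\VG$.
\end{prop}

\begin{proof}
Fix $\bar y\in X^*$, put $V(R):=m^*(B_R(\bar y))$, and let $R\ge1$. Let $\mu_0,\mu_1$ be the normalized restrictions of $m$ to $p^{-1}(B_1(\bar y))$ and $p^{-1}(B_R(\bar y))$. By Corollary \ref{Winfty} they have a coupling on $\{d\le2R\}$. We restrict it to a compact set of mass at least $2/3$ and apply Lemma \ref{partial}. This gives a $4R$-short pair with $\nu_i\le2\mu_i$ and $W_2(\nu_0,\nu_1)\le2R$.

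Take a geodesic satisfying \eqref{CD} and let $t:=1/(4R)$. Its geodesic plan consists of curves of length at most $4R$, so $\nu_t$ is concentrated on $p^{-1}(B_2(\bar y))$. By Jensen's inequality,
\[
-\log V(2)\le\Ent_m(\nu_t)\le\log2-(1-t)\log V(1)-t\log V(R)+2tK_-R^2 .
\]
Thus $\log V(R)\le cR+2K_-R^2$ with $c$ independent of $R$, which implies $\VG$.
\end{proof}

\subsection{From weak upper gradients to two-point inequalities}

For $r\in(0,1)$ we put
\[
\Theta(r):=\frac{e^{K_-r/6}}{1-r}.
\]
This function is increasing and tends to $1$ as $r\to0$.

\begin{thm}\label{key}
Let $X$ satisfy $\CD(K,\infty)$ and let $(f,g)$ be a gradient pair. Let $r\in(0,1)$, let $A\subset X$ be a Borel set, and let $\pi$ be a subplan concentrated on $(A\times X)\cap\{d\le r\}$. Then, for any $s\ge0$ and $\eta>sr$,
\begin{equation}\label{keyeq}
\Big(1-\frac{sr}\eta\Big)\int(\partial f-\eta)_+\,d\pi\le r\,\Theta(r)\int_{N_{\sqrt r}(A)}(g-s)_+\,dm .
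\end{equation}
\end{thm}

\begin{proof}
By inner regularity we may assume that $\pi$ has compact support. For $t\in\R$ we put
\begin{align*}
S_t&:=\{(x,x')\mid f(x)\le t,\ f(x')\ge t+\eta\},\\
E_t&:=N_{\sqrt r}(A)\cap\{t<f<t+\eta\}.
\end{align*}
We claim that
\begin{equation}\label{layer}
\Big(\frac\eta r-s\Big)\pi(S_t)\le\Theta(r)\int_{E_t}(g-s)_+\,dm .
\end{equation}

Assume $\pi(S_t)>0$ and apply Lemma \ref{partial} to $\pi|_{S_t}$ with $R=\sqrt r$. We obtain $a'\ge(1-r)\pi(S_t)$ and a $\sqrt r$-short pair with $\nu_i\le m/a'$ and $W_2(\nu_0,\nu_1)\le r$. Here $\nu_0$ is concentrated on $A\cap\{f\le t\}$ and $\nu_1$ on $\{f\ge t+\eta\}$. Lemma \ref{rajala} gives a geodesic plan $\sigma$ between them with
\[
{e_\tau}_*\sigma\le\frac{e^{K_-r/6}}{a'}\,m\le\frac{\Theta(r)}{\pi(S_t)}\,m\qquad\text{for all }\tau\in[0,1].
\]
For $\sigma$-a.e.\ $\gamma$, the length $\ell(\gamma)$ lies in $(0,\sqrt r]$. In particular $\sigma$ is an $\infty$-test plan, and its curves stay in $N_{\sqrt r}(A)$. The absolutely continuous representative $u$ of $f\circ\gamma$ satisfies $u(0)\le t$ and $u(1)\ge t+\eta$. Therefore
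\[
\eta\le\int_{\{t<u<t+\eta\}}|u'|\,d\tau\le\ell(\gamma)\int_0^1(g\one_{E_t})(\gamma_\tau)\,d\tau .
\]
We divide by $\ell(\gamma)$, use $g\one_{E_t}\le s+(g-s)_+\one_{E_t}$, and integrate with respect to $\sigma$. This gives
\[
\eta\int\frac{d\sigma}{\ell}\le s+\frac{\Theta(r)}{\pi(S_t)}\int_{E_t}(g-s)_+\,dm .
\]
By Jensen's inequality, $\int\ell^{-1}d\sigma\ge(\int\ell^2d\sigma)^{-1/2}\ge1/r$, and \eqref{layer} follows.

Finally, $\int_\R\one_{S_t}\,dt=(\partial f-\eta)_+$ and $\int_\R\one_{E_t}\,dt=\eta\one_{N_{\sqrt r}(A)}$. Integrating \eqref{layer} in $t$ and multiplying by $r/\eta$, we obtain \eqref{keyeq}.
\end{proof}

We use two consequences. The constant in the first is asymptotically sharp. The second loses a constant but allows displacements of different sizes.

\begin{cor}\label{two}
In the situation of Theorem \ref{key},
\begin{equation}\label{A}
\int(\partial f)_+\,d\pi\le r\,\Theta(r)\int_{N_{\sqrt r}(A)}g\,dm .
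\end{equation}
If moreover $r\le1/2$ and $g\in L^q(m)$ with $q\in(1,\infty)$, then
\begin{equation}\label{B}
\int(\partial f)_+\,d\pi\le12\,\Theta(1/2)\,\|g\|_{L^q(m)}\|d\|_{L^{q^*}(\pi)} .
\end{equation}
\end{cor}

\begin{proof}
Taking $s=0$ and $\eta\downarrow0$ in \eqref{keyeq} gives \eqref{A}.

For \eqref{B}, we may assume $D:=\|d\|_{L^{q^*}(\pi)}>0$. Take $M>\|g\|_{L^q(m)}$ and put
\[
\tau:=2DM^{1-q},\qquad r_j:=2^{-j},\qquad s_j:=(r_j/\tau)^{q^*-1}\qquad(j\ge1).
\]
Let $\pi_j$ be the restriction of $\pi$ to $\{r_j/2<d\le r_j\}$ and let $a_j$ be its mass. Theorem \ref{key} with $\eta=2s_jr_j$ yields
\[
\int(\partial f)_+\,d\pi_j\le2s_jr_ja_j+2\,\Theta(1/2)\int r_j(g-s_j)_+\,dm .
\]
We have $\sum_js_jr_ja_j\le\tau^{1-q^*}(2D)^{q^*}=2DM$. Since $g>s_j$ is equivalent to $r_j<\tau g^{q-1}$, summing a geometric series gives $\sum_jr_j(g-s_j)_+\le2\tau g^q$. As $\partial f$ vanishes on the diagonal,
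\[
\int(\partial f)_+\,d\pi\le4DM+4\,\Theta(1/2)\tau M^q\le12\,\Theta(1/2)DM .
\]
Letting $M\downarrow\|g\|_{L^q(m)}$ finishes the proof.
\end{proof}

\subsection{From two-point inequalities to weak upper gradients}

The converse direction needs no curvature assumption.

\begin{prop}\label{criterion}
Let $(Y,d,m)$ be an m.m.~space, $q\in(1,\infty)$, $M\in[0,\infty)$, and $f,G\in L^q(m)$ with $G\ge0$. Assume that
\begin{align}
\int\partial f\,d\pi&\le r\,\Theta(r)\int_{N_{\sqrt r}(C)}G\,dm,\label{A'}\\
\int\partial f\,d\pi&\le M\|d\|_{L^{q^*}(\pi)}\label{B'}
\end{align}
whenever $C\subset Y$ is compact, $r\in(0,1/4]$, and $\pi$ is a subplan concentrated on $(C\times C)\cap\{d\le r\}$. Then $f\in W^{1,q}(Y)$ and $|Df|_q\le G$ $m$-a.e.
\end{prop}

\begin{proof}
It suffices to prove
\begin{equation}\label{goal}
\int(f(\gamma_1)-f(\gamma_0))\,d\sigma\le\iint_0^1G(\gamma_t)|\dot\gamma_t|\,dt\,d\sigma
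\end{equation}
for finite measures $\sigma$ which satisfy ${e_t}_*\sigma\le m$ and are concentrated on a compact set of curves where $\int_0^1|\dot\gamma_t|^{q^*}dt$ is bounded. Indeed, split a $q^*$-test plan according to the sign of $f(\gamma_1)-f(\gamma_0)$ and reverse time on the negative part. Up to a constant factor, each part is a countable sum of such measures.

Fix such a $\sigma$. On $\Omega:=C([0,1];Y)\times[0,1]$ we consider $P:=\sigma\otimes\mathcal L^1$, $e(\gamma,t):=\gamma_t$ and $v(\gamma,t):=|\dot\gamma_t|$. Then $e_*P\le m$. For $h\in(0,1)$ and $t\le1-h$ we put
\[
T_h(\gamma,t):=(\gamma_t,\gamma_{t+h}),\qquad v_h(\gamma,t):=d(\gamma_t,\gamma_{t+h})/h ,
\]
and $v_h:=0$ for $t>1-h$. As $h\to0$, we have $v_h\to v$ $P$-a.e., and $\|v_h\|_{L^{q^*}(P)}\le\|v\|_{L^{q^*}(P)}$ by Jensen's inequality. Hence $v_h\to v$ in $L^{q^*}(P)$. The energy bound also gives $hv_h\le1/4$ $P$-a.e.\ for small $h$.

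The function $F(t):=\int f(\gamma_t)\,d\sigma$ is continuous, because approximating $f$ in $L^q(m)$ by elements of $\Cbs(Y)$ approximates $F$ uniformly. Therefore
\begin{equation}\label{telescope}
\frac1h\int_{\{t\le1-h\}}\partial f\circ T_h\,dP=\frac1h\int_{1-h}^1F\,dt-\frac1h\int_0^hF\,dt\longrightarrow F(1)-F(0).
\end{equation}

Fix $\eps>0$. We divide $\Omega$ into pieces on which both the speed and the density are almost constant. For $k\ge1$, let $\Omega_k:=\{(k-1)\eps\le v<k\eps\}$ and write $e_*(P|_{\Omega_k})=\rho_km$. For $l\in\mathbb Z$, let
\[
B_{kl}:=\{(1+\eps)^{l-1}<\rho_k\le(1+\eps)^l\}\subset Y .
\]
The sets $\Omega_k\cap e^{-1}(B_{kl})$ partition $\Omega$ up to a $P$-null set. By inner regularity, we can choose finitely many pairs $(k,l)$ and compact sets $C_{kl}\subset B_{kl}$ such that the disjoint sets $S_{kl}:=\Omega_k\cap e^{-1}(C_{kl})$ satisfy
\[
\big\|v\one_{\Omega\setminus\bigcup S_{kl}}\big\|_{L^{q^*}(P)}\le\eps .
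\]
For these pairs we put
\[
S^h_{kl}:=\{(\gamma,t)\in S_{kl}\mid t\le1-h,\ (\gamma,t+h)\in S_{kl},\ v_h(\gamma,t)\le k\eps\}.
\]
Translations are continuous in $L^1(\R)$, and $v_h\to v<k\eps$ a.e.\ on $S_{kl}$. Hence $P(S_{kl}\setminus S_{kl}^h)\to0$ as $h\to0$.

The measure ${T_h}_*(P|_{S^h_{kl}})$ is concentrated on $(C_{kl}\times C_{kl})\cap\{d\le k\eps h\}$. Both $S^h_{kl}$ and its translate by $h$ lie in $S_{kl}$, so both marginals are at most $\rho_k\one_{C_{kl}}m\le(1+\eps)^lm$. We divide this measure by $(1+\eps)^l$ and apply \eqref{A'} with $r=k\eps h$. Since $C_{kl}$ is closed,
\begin{equation}\label{good}
\begin{split}
\limsup_{h\to0}\frac1h\int_{S^h_{kl}}\partial f\circ T_h\,dP&\le k\eps(1+\eps)^l\int_{C_{kl}}G\,dm\\
&\le(1+\eps)\int_{S_{kl}}(v+\eps)\,G\circ e\,dP .
\end{split}
\end{equation}
For the remainder $Q_h:=\{t\le1-h\}\setminus\bigcup S^h_{kl}$, we apply \eqref{B'} to the subplan ${T_h}_*(P|_{Q_h})$ and obtain
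\begin{equation}\label{bad}
\limsup_{h\to0}\frac1h\int_{Q_h}\partial f\circ T_h\,dP\le M\limsup_{h\to0}\|v_h\one_{Q_h}\|_{L^{q^*}(P)}\le M\eps .
\end{equation}
By \eqref{telescope}, \eqref{good} and \eqref{bad},
\[
F(1)-F(0)\le(1+\eps)\int_\Omega(v+\eps)\,G\circ e\,dP+M\eps .
\]
Since $G\circ e\in L^q(P)$, letting $\eps\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{indep}}]
By Theorem \ref{known} (1), $(f,|Df|_q)$ is a gradient pair. Corollary \ref{two} and Proposition \ref{criterion}, both with the exponent $\tilde q$, show that $f\in W^{1,\tilde q}(X)$ and $|Df|_{\tilde q}\le|Df|_q$. In particular $|Df|_{\tilde q}\in L^q(m)$, so we may exchange $q$ and $\tilde q$ to get the opposite inequality.
\end{proof}

\section{Convergence under foliation and concentration}

In this section we prove Theorem \ref{main}. Its assumptions are in force throughout.

\subsection{Convergence of functions and functionals}\label{ss:setting}

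We first fix a complete separable metric space $(Z,d)$ containing $Y$ and $1$-Lipschitz maps $\iota_n:X_n^*\to Z$ such that ${\iota_n}_*m_n^*\to m$ in duality with $\Cbs(Z)$.

In case (a), the $\iota_n$ are the isometric embeddings realizing the convergence. In case (b), we take $\psi_n$, $D_n\neq\emptyset$ and $\eps_n$ from Theorem \ref{conc} for $X_n^*$ and correct $\psi_n$ in the usual way (cf.\ \cite{S}). Embed $Y$ isometrically in $\ell^\infty$ and define the $j$-th coordinate of $\iota_n$ by
\[
\iota_n(x)_j:=\inf_{x'\in D_n}\big(\psi_n(x')_j+d_n^*(x,x')\big).
\]
Then $\iota_n$ is a $1$-Lipschitz map into $\ell^\infty$, and $\|\iota_n-\psi_n\|_{\ell^\infty}\le\eps_n$ on $D_n$. Hence ${\iota_n}_*m^*_n\to m$. We let $Z$ be the closure of $Y\cup\bigcup_n\iota_n(X_n^*)$.

In both cases, let $p_n:X_n\to Z$ be the quotient map followed by $\iota_n$. It is $1$-Lipschitz, and $\sup_n m_n(p_n^{-1}(B))<\infty$ for every bounded Borel set $B\subset Z$. If $\varphi\in\Cbs(Z)$ and $s_n\to s$ in $[1,\infty)$, then $|\varphi|^{s_n}\to|\varphi|^s$ uniformly, and so
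\begin{equation}\label{norms}
\|\varphi\circ p_n\|_{L^{s_n}(m_n)}\to\|\varphi\|_{L^s(m)} .
\end{equation}

\begin{dfn}\label{conv}
Let $f_n\in L^{q_n}(m_n)$ and $f\in L^q(m)$.
\begin{enumerate}
\item $f_n$ \emph{converges $L^{q_n}$-weakly} to $f$ if $\sup_n\|f_n\|_{L^{q_n}(m_n)}<\infty$ and
\[
\int(\varphi\circ p_n)f_n\,dm_n\to\int\varphi f\,dm\qquad\text{for all }\varphi\in\Cbs(Z).
\]
In case (b) we also require equi-integrability, that is, $\int_{E_n}|f_n|\,dm_n\to0$ whenever $m_n(E_n)\to0$. This is automatic if $q>1$.
\item $f_n$ \emph{converges $L^{q_n}$-strongly} to $f$ if
\[
\|f_n-\varphi\circ p_n\|_{L^{q_n}(m_n)}\to\|f-\varphi\|_{L^q(m)}\qquad\text{for all }\varphi\in\Cbs(Z).
\]
\end{enumerate}
\end{dfn}

\begin{rem}
In case (a) with $q>1$, our weak convergence is that of \cite{K}. A strongly convergent sequence is, for large $n$, the sum of $\varphi\circ p_n$ and a term of small $L^{q_n}$-norm, where $\varphi$ is close to $f$. Hence it converges weakly, and it also converges strongly in the sense of \cite{AH,K}.
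\end{rem}

\begin{dfn}\label{mosco}
$\Ch_{q_n}^{X_n}$ \emph{Mosco converges} to $\Ch_q^Y$ if the following hold.
\begin{itemize}
\item[(M1)] $\Ch_q^Y(f)\le\liminf_n\Ch_{q_n}^{X_n}(f_n)$ whenever $f_n$ converges $L^{q_n}$-weakly to $f$.
\item[(M2)] Every $f\in L^q(m)$ is the $L^{q_n}$-strong limit of a sequence $f_n$ with $\Ch_{q_n}^{X_n}(f_n)\to\Ch_q^Y(f)$.
\end{itemize}
\end{dfn}

\subsection{Lifting of subplans}

\begin{lem}\label{block}
Let $\varphi_0,\varphi_1\in\Cbs(Z)$ be nonnegative with $\int\varphi_i\,dm=1$, and let
\[
r>\sup\{d(z_0,z_1)\mid\varphi_0(z_0)>0,\ \varphi_1(z_1)>0\}.
\]
For large $n$ there is a measure $\alpha_n$ on $\{d_n\le r\}\subset X_n\times X_n$ whose marginals are at most $(\varphi_0\circ p_n)m_n$ and $(\varphi_1\circ p_n)m_n$, and whose mass is at most $1$ and tends to $1$. In case (a), the marginals are constant multiples of these two measures.
\end{lem}

\begin{proof}
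By Corollary \ref{Winfty}, it suffices to construct the corresponding measure on $X_n^*\times X_n^*$. Write $(\varphi_i\circ\iota_n)m_n^*=a_{i,n}\nu_{i,n}$ with probability measures $\nu_{i,n}$. Then $a_{i,n}\to1$, and we put $a_n:=\min\{1,a_{0,n},a_{1,n}\}$. In case (a), $\iota_n$ is isometric and we take $a_n\nu_{0,n}\otimes\nu_{1,n}$.

In case (b), fix $\delta>0$. We claim that for large $n$,
\begin{equation}\label{hall}
\nu_{0,n}(A)\le\nu_{1,n}(N_r(A))+\delta\qquad\text{for all closed }A\subset X_n^* .
\end{equation}
If $A$ violates this, then $\nu_{0,n}(A)>\delta$ and $\nu_{1,n}(X_n^*\setminus N_r(A))>\delta$. Take $v$ from Theorem \ref{conc} (3) for $u:=d_n^*(\cdot,A)$. The densities of $\nu_{i,n}$ are uniformly bounded. So, for $n$ large independently of $A$, there are $x_0\in A$ and $x_1\notin N_r(A)$ such that
\[
x_i\in D_n,\qquad\varphi_i(\iota_n(x_i))>0,\qquad|u(x_i)-v(\psi_n(x_i))|\le\eps_n .
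\]
Then $r<u(x_1)-u(x_0)\le d(\iota_n(x_0),\iota_n(x_1))+4\eps_n$, which contradicts the choice of $r$ for large $n$.

By Strassen's theorem \cite[Section 11.6]{D}, \eqref{hall} implies that some coupling of $\nu_{0,n}$ and $\nu_{1,n}$ gives mass at most $\delta$ to $\{d_n^*>r\}$. As $\delta$ is arbitrary, there are couplings for which this mass tends to $0$. We restrict them to $\{d_n^*\le r\}$ and multiply by $a_n$.
\end{proof}

\begin{prop}\label{lift}
Let $f_n$ converge $L^{q_n}$-weakly to $f$. Let $C\subset Y$ be compact and let $\pi$ be a subplan on $Y$ concentrated on $(C\times C)\cap\{d\le r\}$. For each $\delta\in(0,1)$ and large $n$, there is a subplan $\pi_n^\delta$ on $X_n$ such that
\begin{enumerate}
\item $\pi_n^\delta$ is concentrated on $(p_n^{-1}(N_\delta(C))\times X_n)\cap\{d_n\le r+3\delta\}$,
\item $\|d_n\|_{L^s(\pi_n^\delta)}\le\|d+3\delta\|_{L^s(\pi)}$ for all $s\in[1,\infty)$,
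\item $\displaystyle\lim_{\delta\to0}\lim_{n\to\infty}\int\partial f_n\,d\pi_n^\delta=\int\partial f\,d\pi$.
\end{enumerate}
Here the neighborhoods of $C$ are taken in $Z$.
\end{prop}

\begin{proof}
Choose finitely many nonnegative $\chi_i\in\Cbs(Z)$, each positive somewhere on $C$ and with support of diameter at most $\delta$, such that $\sum_i\chi_i\le1$ on $Z$ with equality on $C$. We put
\begin{gather*}
\varphi_i:=\frac{\chi_i}{\int\chi_i\,dm},\qquad c_{ij}:=\int\chi_i(y)\chi_j(y')\,d\pi(y,y'),\\
r_{ij}:=d(\supp\chi_i,\supp\chi_j)+3\delta .
\end{gather*}
Let $\alpha_n^{ij}$ be given by Lemma \ref{block} for $\varphi_i,\varphi_j,r_{ij}$, and define $\pi_n^\delta:=\sum_{i,j}c_{ij}\alpha_n^{ij}$. Since $r_{ij}\le d(y,y')+3\delta$ whenever $\chi_i(y)\chi_j(y')>0$, we have (1) and (2).

Let $\rho_0m,\rho_1m$ be the marginals of $\pi$, and put
\[
\rho_k^\delta:=\sum_i\Big(\int\chi_i\rho_k\,dm\Big)\varphi_i\in\Cbs(Z)\qquad(k=0,1).
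\]
Since $\rho_k\le1$, we have $\rho_k^\delta\le\sum_i\chi_i\le1$. The marginals of $\pi_n^\delta$ have the form $(\rho_k^\delta\circ p_n-w_{k,n})m_n$ with $0\le w_{k,n}\le1$ and $\int w_{k,n}\,dm_n\to0$. In particular $\pi_n^\delta$ is a subplan.

We next check that $\int|f_n|w_{k,n}\,dm_n\to0$. In case (a), $w_{k,n}$ tends to $0$ uniformly and vanishes outside $p_n^{-1}(N_1(C))$, and the integrals of $|f_n|$ over these sets are bounded by H\"older's inequality. In case (b), $\|f_n\|_{L^1(m_n)}$ is bounded and $m_n(\{w_{k,n}>\eps\})\to0$ for every $\eps>0$, so equi-integrability applies. Consequently
\[
\lim_{n\to\infty}\int\partial f_n\,d\pi_n^\delta=\int f(\rho_1^\delta-\rho_0^\delta)\,dm .
\]

For Lipschitz $\varphi$, we have $|\int\varphi(\rho_k^\delta-\rho_k)\,dm|\le\delta\,\mathrm{Lip}(\varphi)\,\pi(Y\times Y)$. Moreover $|\rho_k^\delta-\rho_k|\le\one_{N_1(C)}$ $m$-a.e. Approximating $f$ by Lipschitz functions in $L^1(m|_{N_1(C)})$, we get $\int f\rho_k^\delta\,dm\to\int f\rho_k\,dm$ as $\delta\to0$. This proves (3).
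\end{proof}

\subsection{Mosco convergence of $q$-Cheeger energy functionals}

\begin{proof}[{\bf Proof of Theorem \ref{main} (2)}]
Put $g_n:=|Df_n|_{q_n}$ and $M:=\sup_n\|g_n\|_{L^{q_n}(m_n)}$. The weak limit $G$ is nonnegative. Take $C,r,\pi$ as in Proposition \ref{criterion}. For $\delta\le1/12$, let $\pi_n^\delta$ be as in Proposition \ref{lift} and put
\[
r_\delta:=r+3\delta\le1/2,\qquad F_\delta:=N_{\delta+\sqrt{r_\delta}}(C)\subset Z .
\]
Since $p_n$ is $1$-Lipschitz, \eqref{A} gives
\begin{equation}\label{An}
\int\partial f_n\,d\pi_n^\delta\le r_\delta\,\Theta(r_\delta)\int_{p_n^{-1}(F_\delta)}g_n\,dm_n .
\end{equation}
The function $\one_{F_\delta}$ is a decreasing limit of elements of $\Cbs(Z)$. Thus the upper limit of the last integral is at most $\int_{F_\delta}G\,dm$. Letting $n\to\infty$ and then $\delta\to0$, we obtain \eqref{A'}.

By \eqref{B} and Proposition \ref{lift} (2),
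\[
\int\partial f_n\,d\pi_n^\delta\le12\,\Theta(1/2)M\|d+3\delta\|_{L^{q_n^*}(\pi)} .
\]
The same two limits give \eqref{B'} with the constant $12\,\Theta(1/2)M$. Proposition \ref{criterion} now yields the assertion.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (1)}]
We first prove (M1). Let $f_n$ converge $L^{q_n}$-weakly to $f$. Passing to a subsequence, we may assume that $\Ch_{q_n}^{X_n}(f_n)$ is finite and converges to some $E<\infty$.

Suppose $q>1$, and put $g_n:=|Df_n|_{q_n}$ for large $n$. By H\"older's inequality and \eqref{norms},
\[
\limsup_{n\to\infty}\Big|\int(\varphi\circ p_n)g_n\,dm_n\Big|\le(qE)^{1/q}\|\varphi\|_{L^{q^*}(m)}\qquad\text{for all }\varphi\in\Cbs(Z).
\]
We apply a diagonal argument to a countable subset of $\Cbs(Z)$ that is dense in $L^{q^*}(m)$. By duality, a subsequence of $g_n$ converges $L^{q_n}$-weakly to some $G$ with $\|G\|_{L^q(m)}^q\le qE$. Part (2) gives $\Ch_q^Y(f)\le E$.

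Suppose $q=1$. If $q_n>1$, put $g_n:=|Df_n|_{q_n}$. If $q_n=1$, replace $f_n$ by a locally Lipschitz function at $L^1$-distance at most $1/n$ whose local Lipschitz constant $g_n$ has integral at most $\Ch_1^{X_n}(f_n)+1/n$. The weak convergence is preserved, each $(f_n,g_n)$ is a gradient pair, and $\limsup_n\|g_n\|_{L^{q_n}(m_n)}\le E$. Thus \eqref{An} holds again, and
\[
\limsup_{n\to\infty}\int_{p_n^{-1}(F_\delta)}g_n\,dm_n\le\limsup_{n\to\infty}\|g_n\|_{L^{q_n}(m_n)}\,m_n(p_n^{-1}(F_\delta))^{1-1/q_n}\le E .
\]
Hence $\int\partial f\,d\pi\le r\,\Theta(r)E$ for every compactly supported subplan $\pi$ on $Y$ concentrated on $\{d\le r\}$ with $0<r\le1/4$.

Let $\sigma$ be a compactly supported $\infty$-test plan on $Y$ with constants $(\kappa,L)$, where we may assume $L>0$. For large $N$, we apply the last inequality with $r=L/N$ to the subplans $\kappa^{-1}(e_{j/N},e_{(j+1)/N})_*\sigma$, $0\le j<N$. Summing over $j$, we get
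\[
\int(f(\gamma_1)-f(\gamma_0))\,d\sigma\le\kappa L\,\Theta(L/N)E .
\]
The right-hand side tends to $\kappa LE$ as $N\to\infty$. Since $f\in L^1(m)$, this bound extends to all $\infty$-test plans by taking normalized restrictions to compact sets. Theorem \ref{known} (2) gives $\Ch_1^Y(f)\le E$, and (M1) is proved.

We next prove (M2), by the known argument of \cite{AH} and \cite[Theorem 4.4]{G2}. Given $f\in L^q(m)$, take $\varphi_k\in\Cbs(Z)$ from Theorem \ref{known} (3). We have $\lip(\varphi_k\circ p_n)\le(\lip_a\varphi_k)\circ p_n$. The function $\lip_a\varphi_k$ is bounded, upper semicontinuous and boundedly supported, and its $q_n$-th powers converge uniformly. Therefore
\[
\limsup_{n\to\infty}\Ch_{q_n}^{X_n}(\varphi_k\circ p_n)\le\frac1q\int(\lip_a\varphi_k)^q\,dm\qquad\text{for each }k.
\]
By this and \eqref{norms}, we can let $k(n)\to\infty$ so slowly that $f_n:=\varphi_{k(n)}\circ p_n$ satisfies $\limsup_n\Ch_{q_n}^{X_n}(f_n)\le\Ch_q^Y(f)$ and
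\[
\limsup_{n\to\infty}\|f_n-\varphi_j\circ p_n\|_{L^{q_n}(m_n)}\le\|f-\varphi_j\|_{L^q(m)}\qquad\text{for each }j .
\]
The right-hand side tends to $0$ as $j\to\infty$. The triangle inequality and \eqref{norms}, applied to $\varphi_j-\varphi$ for $\varphi\in\Cbs(Z)$, show that $f_n$ converges $L^{q_n}$-strongly to $f$. By (M1) the energies converge, which proves (M2).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (3)}]
Each $X_n^*$ satisfies $\VG$ by Proposition \ref{growth}. By Theorem \ref{fol} (2), it inherits $\CD(K,\infty)$ or $\RCD(K,\infty)$ from $X_n$. Both conditions are preserved under pmG-convergence \cite[Theorems 4.9 and 7.2]{GMS} and under concentration \cite{FS,KOS,OY}, so they pass to $Y$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{rajala}}

We follow the method of \cite{R}, which minimizes the mass of a midpoint above a threshold.

\begin{proof}[{\bf Proof of Lemma \ref{rajala}}]
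Put $b:=ce^{K_-R^2/8}$ and
\[
T:=\{(x_0,x,x_1)\in X^3\mid d(x_0,x)=d(x,x_1)=d(x_0,x_1)/2\}.
\]
For a measure $\lambda$ on the closed set $T$, let $\hat\lambda$ be its projection to $(x_0,x_1)$. We call $\lambda$ \emph{optimal} if $\hat\lambda$ is an optimal plan between $\nu_0$ and $\nu_1$. The middle marginal of an optimal $\lambda$ is a $W_2$-midpoint of $\nu_0$ and $\nu_1$. Conversely, let $\nu$ be a midpoint. Gluing any optimal plans for $(\nu_0,\nu)$ and $(\nu,\nu_1)$ gives an optimal $\lambda$ on $T$, by the equality case of Minkowski's inequality. It follows that $(\nu_0,\nu)$ and $(\nu,\nu_1)$ are $R/2$-short, and that all midpoints are supported in one bounded closed set $B$. Our main task is to find a midpoint $\nu\le bm$.

We use the following completion property.
\begin{itemize}
\item[$(*)$] Let $\lambda'$ be a measure on $T$ of mass $1-\theta<1$ with $\hat\lambda'\le\pi$ for an optimal plan $\pi$ between $\nu_0$ and $\nu_1$. Then there is a measure $\lambda''$ on $T$ such that $\lambda'+\lambda''$ is optimal and the middle marginal of $\lambda''$ is $\zeta m$ with $m(\{\zeta>0\})\ge\theta/b$.
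\end{itemize}
Indeed, optimality is inherited by submeasures, so $(\pi-\hat\lambda')/\theta$ is optimal between its marginals. These are at most $(c/\theta)m$ and have $W_2$-distance at most $R$. By \eqref{CD} they have a midpoint of entropy at most $\log(b/\theta)$. By Jensen's inequality, its density is positive on a set of measure at least $\theta/b$. Let $\lambda''$ be $\theta$ times a corresponding measure on $T$. Then $\hat\lambda'+\hat\lambda''$ has the same marginals and the same cost as $\pi$, which proves $(*)$.

Let $\mathcal M$ be the set of densities of absolutely continuous midpoints. It is nonempty by \eqref{CD} and is closed under countable convex combinations. We put
\[
\mathcal F(\rho):=\int(\rho-b)_+\,dm,\qquad \mathcal F_0:=\inf_{\mathcal M}\mathcal F .
\]
Take a minimizing sequence $\rho_k$ and optimal measures $\lambda_k$ with middle marginals $\rho_km$. The measure $\lambda_k':=\min\{1,b/\rho_k(x)\}\lambda_k$ has mass $1-\mathcal F(\rho_k)$, and its three marginals are at most $\nu_0$, $bm|_B$ and $\nu_1$. By tightness, along a subsequence $\lambda_k'\to\lambda'$ and $\hat\lambda_k\to\pi$ weakly. Here $\pi$ is optimal, $\hat\lambda'\le\pi$, the mass of $\lambda'$ is $1-\mathcal F_0$, and its middle marginal is at most $bm$. If $\mathcal F_0=0$, this marginal is the desired midpoint.

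Suppose $\mathcal F_0>0$. Completing $\lambda'$ by $(*)$ shows that $\mathcal F$ attains its minimum on $\mathcal M$. Take minimizers $\rho^k$, $k\ge1$, for which $m(\{\rho^k>b\})$ tends to its supremum among all minimizers, and put $\rho:=\sum_k2^{-k}\rho^k$. By minimality, the inequality $(\rho-b)_+\le\sum_k2^{-k}(\rho^k-b)_+$ is an equality a.e. Hence $\rho$ is a minimizer, and $E:=\{\rho>b\}$ contains every $\{\rho^k>b\}$ up to a null set. So $m(E)$ is maximal among minimizers, and $0<m(E)\le1/b$.

As $\eps\downarrow0$, the sets $E_\eps:=\{(1-\eps)\rho>b\}$ increase to $E$. Since $\int_E\rho\,dm>b\,m(E)$, we can fix $\eps\in(0,1)$ with
\[
\theta:=\int_{E_\eps}\rho\,dm>b\,m(E).
\]
Restrict an optimal measure with middle marginal $\rho m$ to $\{x\notin E_\eps\}$ and apply $(*)$. We obtain $\rho\one_{X\setminus E_\eps}+\zeta\in\mathcal M$ with $\int\zeta\,dm=\theta$ and $m(\{\zeta>0\})>m(E)$. By convexity,
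\[
\tilde\rho:=\rho-\eps\rho\one_{E_\eps}+\eps\zeta\in\mathcal M .
\]
We have $\tilde\rho>b$ on $E$, and everywhere
\[
(\tilde\rho-b)_+\le(\rho-b)_+-\eps\rho\one_{E_\eps}+\eps\zeta .
\]
The right-hand side has integral $\mathcal F_0$. Thus $\tilde\rho$ is a minimizer and equality holds a.e. In particular $(\tilde\rho-b)_+=\eps\zeta$ a.e.\ outside $E$. So $\{\tilde\rho>b\}$ contains $\{\zeta>0\}$ up to a null set, contradicting the maximality of $m(E)$. Therefore $\mathcal F_0=0$.

We have found a midpoint $\nu_{1/2}\le ce^{K_-R^2/8}m$, and both halves are $R/2$-short. Iterating, we obtain measures $\nu_t$ for all dyadic $t$ with $W_2(\nu_s,\nu_t)=|s-t|W_2(\nu_0,\nu_1)$ and
\[
\nu_t\le c\exp\Big(\frac{K_-R^2}8\sum_{j\ge0}4^{-j}\Big)m=ce^{K_-R^2/6}m .
\]
By completeness they extend to a $W_2$-geodesic, and the bound is preserved under weak limits. A geodesic plan representing this geodesic has the required property.
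\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCMS} A. Akdemir, F. Cavalletti, A. Colinet, R. McCann, and F. Santarcangelo, \emph{Independence of synthetic curvature dimension conditions on transport distance exponent}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{ACD} L. Ambrosio, M. Colombo, and S. Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. \textbf{67} (2015).

\bibitem{AD} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of BV space and of total variation on metric measure spaces}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{AGS1} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Density of Lipschitz functions and equivalence of weak gradients in metric measure spaces}, Rev. Mat. Iberoam. \textbf{29} (2013).

\bibitem{AGS2} L. Ambrosio, N. Gigli, and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. \textbf{163} (2014).

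\bibitem{AH} L. Ambrosio and S. Honda, \emph{New stability results for sequences of metric measure spaces with uniform Ricci bounds from below}, in Measure Theory in Non-Smooth Spaces, De Gruyter, 2017.

\bibitem{ANRV} L. Ambrosio, F. Nobili, F. Renzi, and F. Vitillaro, \emph{Stability of local Riemannian Ricci curvature lower bounds}, arXiv:2607.27008.

\bibitem{CM} L. Caffarelli and R. McCann, \emph{Free boundaries in optimal transport and Monge-Amp\`ere obstacle problems}, Ann. of Math. \textbf{171} (2010).

\bibitem{DM} S. Di Marino, \emph{Recent advances in BV and Sobolev spaces in metric measure spaces}, Ph.D. thesis, Scuola Normale Superiore, Pisa, 2014.

\bibitem{DGP} S. Di Marino, N. Gigli, and A. Pratelli, \emph{Global Lipschitz extension preserving local constants}, Rend. Lincei Mat. Appl. \textbf{31} (2020); arXiv:2007.10011.

\bibitem{D} R. M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

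\bibitem{FS} K. Funano and T. Shioya, \emph{Concentration, Ricci curvature, and eigenvalues of Laplacian}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem{GKMS} F. Galaz-Garc\'ia, M. Kell, A. Mondino, and G. Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. \textbf{275} (2018).

\bibitem{G1} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. \textbf{236} (2015).

\bibitem{G2} N. Gigli, \emph{De Giorgi and Gromov working together}, arXiv:2306.14604.

\bibitem{GH} N. Gigli and B.-X. Han, \emph{Independence on $p$ of weak upper gradients on RCD spaces}, J. Funct. Anal. \textbf{271} (2016).

\bibitem{GMS} N. Gigli, A. Mondino, and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. \textbf{111} (2015).

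\bibitem{GN} N. Gigli and F. Nobili, \emph{A first-order condition for the independence on $p$ of weak gradients}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{GV} N. Gigli and S. Vincini, \emph{Stability of the heat flow under convergence in concentration and consequences}, arXiv:2410.05011.

\bibitem{K} D. Kazukawa, \emph{Convergence of energy functionals and stability of lower bounds of Ricci curvature via metric measure foliation}, arXiv:1804.00407.

\bibitem{KOS} D. Kazukawa, R. Ozawa, and N. Suzuki, \emph{Stabilities of rough curvature dimension condition}, J. Math. Soc. Japan \textbf{72} (2020).

\bibitem{L} S. Lisini, \emph{Characterization of absolutely continuous curves in Wasserstein spaces}, Calc. Var. Partial Differential Equations \textbf{28} (2007).

\bibitem{LV} J. Lott and C. Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. \textbf{169} (2009).

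\bibitem{NPS} F. Nobili, E. Pasqualetto, and T. Schultz, \emph{On master test plans for the space of BV functions}, Adv. Calc. Var., doi:10.1515/acv-2021-0078.

\bibitem{NRV} F. Nobili, F. Renzi, and F. Vitillaro, \emph{Mosco-convergence of Cheeger energies on varying spaces satisfying curvature dimension conditions}, arXiv:2511.13320.

\bibitem{OY} R. Ozawa and T. Yokota, \emph{Stability of RCD condition under concentration topology}, Calc. Var. Partial Differential Equations \textbf{58} (2019).

\bibitem{R} T. Rajala, \emph{Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm}, J. Funct. Anal. \textbf{263} (2012).

\bibitem{S} T. Shioya, \emph{Metric Measure Geometry}, IRMA Lectures in Mathematics and Theoretical Physics \textbf{25}, EMS, 2016.

\bibitem{St} K.-T. Sturm, \emph{On the geometry of metric measure spaces. I, II}, Acta Math. \textbf{196} (2006).

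\end{thebibliography}

\end{document}
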